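\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\ten{\otimes}
\newcommand\hten{\mathbin{\hat{\otimes}}}
\newcommand\bt{\bullet}
\newcommand\co{\colon\thinspace}
\renewcommand\H{\mathrm{H}}
\newcommand\CC{\mathrm{C}}
\newcommand\oR{\mathbf{R}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Tot{\mathrm{Tot}\,}
\newcommand\alg{\mathrm{alg}}
\newcommand\red{\mathrm{red}}
\newcommand\mal{\mathrm{Mal}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cD{\mathcal{D}}
\newcommand\g{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fw{\mathfrak{w}}
\newcommand\hp{\hat{\mathfrak{p}}}

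\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Pro-algebraic homotopy groups without finite rank hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper compares the schematic homotopy groups of a space with its classical homotopy groups, over a field $k$ of characteristic zero, without assuming that the latter have finite rank. The schematic groups are shown to form the pro-algebraic completion of the homotopy Lie algebra whenever that Lie algebra is good, and no weaker condition on the Lie algebra suffices. The condition holds for every finite complex with virtually free fundamental group, and then $\pi_n(X)\ten_{\Z}k$ is a dense subspace of the $n$th schematic homotopy group for all $n>1$. It also holds for $2$-complexes with algebraically good fundamental group, and for complete intersections of dimension at least two in abelian varieties. For every finitely presented group containing $\Z^2$, there is a finite complex with that fundamental group for which the comparison fails. For polycyclic groups, we find the exact range of degrees in which it holds.
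\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Take a pointed connected space $X$ with fundamental group $\Gamma$, and a field $k$ of characteristic $0$. To\"en's schematic homotopy type of $X$ (\cite{Toen}), or equivalently Pridham's pro-algebraic homotopy type (\cite{Pri1}), has fundamental group $\Gamma^{\alg}$. Its higher homotopy groups $\varpi_n(X)$ are pro-finite-dimensional representations of $\Gamma^{\alg}$. They are accessible to de Rham theory and Hodge theory, so it matters how much they say about $\pi_n(X)$.

The basic result is \cite{Pri1} Theorem 1.58: if $\Gamma$ is algebraically good and all higher homotopy groups have finite rank, then $\varpi_n(X)\cong\pi_n(X)\ten_{\Z}k$. Theorem 3.21 of that paper does the same for relative Malcev completions, and \cite{Pri2} gives a version in a range of degrees. Related results for projective manifolds and for fibrations are in \cite{KPT1} and \cite{KPT2}, and the pro-finite prototype is in \cite{AM} \S 6.

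The finite rank hypothesis is very restrictive. It excludes $S^1\vee S^2$, and typical ample divisors in abelian varieties. It is not even obvious what should replace $\pi_n(X)\ten_{\Z}k$ in such cases. Simpson observed (\cite{Sim} \S 2.1) that for abelian $\Gamma$, the group $\pi_3(X)\ten\Q$ mixes modules over $\Gamma$ with modules over $\Gamma\times\Gamma$, and that the right way to complete it is hard to describe.

Our approach is to complete all the homotopy groups together. The spaces $\fp_{n-1}:=\pi_n(X)\ten_{\Z}k$, for $n>1$, form a graded Lie algebra $\fp$ on which $\Gamma$ acts. Let $\hp$ be the inverse limit of the finite-dimensional quotients of $\fp$ by graded $\Gamma$-invariant ideals. There are then canonical maps
\begin{equation}\tag{$*$}\label{star}
\hp_{n-1}\to\varpi_n(X),
\end{equation}
and in the finite rank case these are the maps considered in \cite{Pri1}.

One would like to say that for every finite complex with algebraically good fundamental group, and every $n>1$, the map \eqref{star} is an isomorphism and $\pi_n(X)\ten_{\Z}k\to\varpi_n(X)$ is injective. We prove this when $\Gamma$ is virtually free (Theorem \ref{vfree}), and disprove it for every $\Gamma$ containing $\Z^2$ (Theorem \ref{counter}). This settles the question for virtually polycyclic groups and for right-angled Artin groups (Corollary \ref{dichotomy}). We do not settle it for surface groups of genus at least $2$.

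In Section \ref{completions}, we extend the notion of a good group, which goes back to Serre (\cite{Serre} I \S 2.6), to pairs $(\Gamma,\fp)$. Everything in the first two sections works for Malcev completions relative to any Zariski-dense reductive representation.

In Section \ref{comparison}, we show that \eqref{star} is an isomorphism for all $n$ whenever $(\Gamma,\fp)$ is good (Theorem \ref{main}). There are no finiteness assumptions on $X$. Conversely, if \eqref{star} is always an isomorphism for spaces with a given rational homotopy Lie algebra, then that Lie algebra is good (Theorem \ref{optimal}). The theorems of \cite{Pri1} are a special case, and we show that their hypotheses are necessary for their conclusion when the homotopy groups are countable (Corollary \ref{finiterank}). Examples of infinite rank include $2$-complexes with good fundamental group, and complete intersections in abelian varieties (Examples \ref{examples}).

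In Section \ref{finite}, we study complexes with finitely many cells in each dimension. For virtually free $\Gamma$, we prove that $\fp$ is good and embeds in $\hp$. The method is to write $\fp$, up to any given degree, as an amalgam of Lie algebras of finite type along a tree. For virtually polycyclic $\Gamma$, suppose that $\pi_n(X)$ has finite rank for $1<n<r$. We show that \eqref{star} is an isomorphism for $n\le 2r-1$, and that $\pi_n(X)\ten_{\Z}k$ embeds in $\varpi_n(X)$ for $n\le 2r-2$ if $\Gamma$ is virtually abelian (Theorem \ref{polycyclic}). Taking $r=2$ identifies $\varpi_3(X)$ in the situation considered by Simpson.

In Section \ref{counterexamples}, we construct the counterexamples. They show that neither of these bounds can be improved for any virtually polycyclic group which is not virtually cyclic.

\section{Completions of modules and Lie algebras}\label{completions}

Fix a group $\Gamma$, a reductive pro-algebraic group $R$ over $k$, and a Zariski-dense representation $\rho\co\Gamma\to R(k)$. Let $G:=\Gamma^{\rho,\mal}$ be the universal pro-unipotent extension of $R$ through which $\rho$ factors. We refer to $R=\Gamma^{\red}$, for which $G=\Gamma^{\alg}$, as the \emph{absolute case}. Duals $V^{\vee}$ are continuous when $V$ is pro-finite-dimensional. Write $\Lambda:=k\Gamma$ and $\hat{\Lambda}:=O(G)^{\vee}$.

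\subsection{Good modules}

\begin{definition}
A $\Lambda$-module is \emph{admissible} if it comes from a finite-dimensional representation of $G$. For any $\Lambda$-module $M$, let $M^{\wedge}$ be the inverse limit of its admissible quotients. Let $M^{\circ}:=(M^{\wedge})^{\vee}$ be the space of linear functionals on $M$ which factor through an admissible quotient.
\end{definition}

Admissible modules are closed under subquotients, extensions, duals and tensor products. In the absolute case, they are just the finite-dimensional modules. Taking matrix coefficients gives
$$
M^{\circ}\cong\varinjlim_V\Hom_{\Lambda}(M,V),
$$
where $V$ ranges over the finite-dimensional subrepresentations of $O(G)$.

\begin{definition}
Given a bounded below chain complex $C$ of $\Lambda$-modules, let $\oR C^{\circ}:=Q^{\circ}$ for a free resolution $Q\to C$. Its cohomology groups are $\oR^pC^{\circ}=\varinjlim_V\Ext^p_{\Lambda}(C,V)$. A module $M$ is \emph{good} if $\oR^pM^{\circ}=0$ for all $p>0$.
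\end{definition}

Recall from \cite{Pri1} Definition 3.18 that the group $\Gamma$ is good (with respect to $\rho$) if $\H^*(G,V)\to\H^*(\Gamma,V)$ is an isomorphism for all admissible $V$.

\begin{lemma}\label{modules}
\begin{enumerate}
\item The group $\Gamma$ is good if and only if the trivial module $k$ is good.
\item If $W$ is admissible, then $\oR^p(W\ten M)^{\circ}\cong W^{\vee}\ten\oR^pM^{\circ}$ for all $p\ge 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item If $\Gamma$ is good, then $\oR^pk^{\circ}=\H^p(G,O(G))$, which vanishes for $p>0$. Conversely, extend $\H^*(\Gamma,-)$ from admissible modules to all $G$-representations by taking direct limits. This gives a $\delta$-functor equal to $\H^0(G,-)$ in degree $0$. If $k$ is good, it vanishes in positive degrees on direct sums of copies of $O(G)$. It is then effaceable, so equals $\H^*(G,-)$.
\item An admissible quotient $M\to V$ gives an admissible quotient $W\ten M\to W\ten V$, and a map $W\ten M\to V$ gives a map $M\to W^{\vee}\ten V$. Hence $(W\ten M)^{\circ}=W^{\vee}\ten M^{\circ}$. Now note that $W\ten-$ preserves free resolutions.\qedhere
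\end{enumerate}
\end{proof}

\subsection{Good Lie algebras}

\begin{definition}
A \emph{$\Gamma$-Lie algebra} is a graded Lie algebra $\fp=\bigoplus_{q\ge1}\fp_q$ with an action of $\Gamma$. It is admissible if its underlying $\Lambda$-module is so, and \emph{pro-admissible} if it is a degreewise inverse limit of admissible $\Gamma$-Lie algebras. Let $\hp$ be the inverse limit of the admissible quotients of $\fp$.
\end{definition}

Thus $\hp_q^{\vee}\subset\fp_q^{\circ}$, but in general $\hp_q$ is a proper quotient of $(\fp_q)^{\wedge}$.

Let $\CC_{\bt}(\fp)={\bigwedge}^{\bt}\fp$ be the Chevalley--Eilenberg complex, with exterior powers taken in the graded sense. It is the direct sum of the complexes $\CC_{\bt}(\fp)_q$ of internal degree $q$, and we write $\H_p(\fp)_q$ for their homology. We have $\CC_{\bt}(\fp)_0=k$, while for $q>0$ the module $\CC_p(\fp)_q$ vanishes unless $1\le p\le q$. For $\g$ pro-admissible, let $\CC^{\bt}(\g)={\bigwedge}^{\bt}\g^{\vee}$ be the continuous cochain complex, with cohomology $\H^p(\g)_q$.

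\begin{definition}\label{gooddef}
Given a morphism $f\co\fp\to\g$ of $\Gamma$-Lie algebras, with $\g$ pro-admissible, let $\kappa_f$ be the composition
$$
\CC^{\bt}(\g)_q\to\CC_{\bt}(\fp)_q^{\circ}\to\oR\CC_{\bt}(\fp)_q^{\circ}.
$$
Write $K^{p,q}(f)$ for the cohomology of its cone, so there is a long exact sequence
$$
\cdots\to\H^p(\g)_q\to\oR^p\CC_{\bt}(\fp)_q^{\circ}\to K^{p,q}(f)\to\H^{p+1}(\g)_q\to\cdots.
$$
When $f$ is the map $\fp\to\hp$, we write $K^{p,q}(\fp)$ instead. The pair $(\Gamma,\fp)$ is \emph{good in degree $q$} if $K^{p,q}(\fp)=0$ for all $p$, and \emph{good} if this holds for all $q\ge0$.
\end{definition}

Observe that $K^{p,q}(f)=0$ for $p<0$. Goodness in degree $q$ depends only on $\fp/\fp_{>q}$, and goodness in degree $0$ is goodness of $\Gamma$.

\begin{lemma}\label{dual}
A functional $\phi\in\fp_n^{\circ}$ lies in $\hp_n^{\vee}$ if and only if its coboundary $d\phi\co(x,y)\mapsto\pm\phi([x,y])$ lies in $\CC^2(\hp)_n$.
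\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, then $d\phi\in\bigwedge^2\fa^{\vee}$ for some admissible quotient $\fa$ of $\fp$. The annihilator of $\fa^{\vee}+\Lambda\phi$ in $\fp$ is then an invariant ideal with admissible quotient, and $\phi$ vanishes on it.
\end{proof}

The next lemma is modelled on Stallings' theorem on the lower central series (\cite{Sta}).

\begin{lemma}\label{stallings}
Take $f\co\fp\to\g$ as above and $n\ge1$, and assume that $\hp\to\g$ is an isomorphism in degrees $<n$. It is then an isomorphism in degree $n$ if and only if $K^{0,n}(f)=K^{1,n}(f)=0$.
\end{lemma}
\begin{proof}
The vanishing condition says that, in internal degree $n$, the map $\kappa_f$ is bijective on $\H^1$ and injective on $\H^2$. We first check this for $\g=\hp$.

By left exactness, $\oR^1\CC_{\bt}(\fp)_n^{\circ}=\{\phi\in\fp_n^{\circ}: d\phi=0\}$. This is $\H^1(\hp)_n$ by Lemma \ref{dual}. Now choose a surjective free resolution $\pi\co Q\to\CC_{\bt}(\fp)_n$, with $Q$ in degrees $\ge1$. Suppose that a cocycle $c\in\CC^2(\hp)_n$ satisfies $c\circ\pi=\psi\circ d$, with $\psi\in Q_1^{\circ}$. Since $\ker\pi$ is acyclic, $(\ker\pi)_1=d(\ker\pi)_2$, so $\psi$ descends to $\phi\in\fp_n^{\circ}$ with $d\phi=c$. Lemma \ref{dual} gives $\phi\in\hp_n^{\vee}$, so $c$ is a coboundary.

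For general $f$, the map $\kappa_f$ factors through $\CC^{\bt}(\g)_n\to\CC^{\bt}(\hp)_n$. This is an isomorphism in cochain degrees $\ge2$, since those terms only involve elements of degree $<n$. In particular it is an isomorphism on the spaces $\mathrm{Z}^2$ of $2$-cocycles. If the vanishing condition holds, it is bijective on $\H^1$ and on $\H^2$. The exact sequences $0\to\H^1\to\CC^1\to\mathrm{Z}^2\to\H^2\to0$ then give $\g_n^{\vee}\cong\hp_n^{\vee}$.
\end{proof}

\begin{lemma}\label{stable}
Assume that $\fp_a$ is admissible for all $a<m$, and take $q<2m$. Then $\hp_q=(\fp_q)^{\wedge}$, and the following hold.
\begin{enumerate}
\item If $k$ and the $\fp_a$ for $a\le q$ are good modules, then $(\Gamma,\fp)$ is good in degree $q$.
\item If $q<m$ and $\oR^jk^{\circ}=0$ for $0<j<c$, then $K^{p,q}(\fp)=0$ for $p<c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $\CC_p(\fp)_q$ is a direct summand of a finite sum of products $\fp_{q_1}\ten\cdots\ten\fp_{q_p}$, each with at most one inadmissible factor. Lemma \ref{modules} thus gives $\CC_p(\fp)_q^{\circ}=(\bigwedge^p\fp^{\circ})_q$. By Lemma \ref{dual} and induction on $q$, we get $\hp_q^{\vee}=\fp_q^{\circ}$, and hence $\CC^{\bt}(\hp)_q=\CC_{\bt}(\fp)_q^{\circ}$.

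This complex is the row $j=0$ of the spectral sequence
$$
E_1^{p,j}=\oR^j\CC_p(\fp)_q^{\circ}\implies\oR^{p+j}\CC_{\bt}(\fp)_q^{\circ},
$$
and $\kappa$ induces the edge map. By Lemma \ref{modules}, the rows $j>0$ vanish in the first case, and the rows $0<j<c$ vanish in the second.
\end{proof}

\subsection{Enveloping algebras}

Given $f\co\fp\to\g$ as above, form the graded algebra $A:=U\fp\rtimes\Gamma$, where $U$ is the universal enveloping algebra. Let $P$ be the completed semidirect product $\hat{U}\g\hten\hat{\Lambda}$, where $\hat{U}\g$ is the degreewise inverse limit of the enveloping algebras of the admissible quotients of $\g$. Then $f$ induces a homomorphism $A\to P$.

All modules over these algebras will be non-negatively graded. Modules over $P$ are required to be continuous and pro-finite-dimensional in each degree, and free $P$-modules are those of the form $P\hten Y$. We write $\bar{B}:=k\ten_{U\fp}B$ for an $A$-module $B$, and $\bar{B}':=k\hten_{\hat{U}\g}B'$ for a $P$-module $B'$.

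\begin{lemma}\label{resolutions}
Let $B$ and $B'$ be free resolutions of $k$ over $A$ and $P$ respectively, and let $B\to B'$ be an $A$-linear chain map over $k$. Then $\bar{B}$ is a free $\Lambda$-resolution of $\CC_{\bt}(\fp)$, and in each internal degree the map $(\bar{B}')^{\vee}\to\bar{B}^{\circ}$ is quasi-isomorphic to $\kappa_f$.
\end{lemma}
\begin{proof}
The Koszul complexes $E=U\fp\ten\CC_{\bt}(\fp)$ and $E'=\hat{U}\g\hten\CC^{\bt}(\g)^{\vee}$ are resolutions of $k$ by $A$-modules and $P$-modules, and there is a natural map $E\to E'$. Choose module maps $B\to E$ and $B'\to E'$ over $k$. The two resulting maps $B\to E'$ are $A$-linearly homotopic, since $B$ is free and $E'$ is a resolution.

Both $B$ and $E$ are free over $U\fp$, so $\bar{B}\to\bar{E}=\CC_{\bt}(\fp)$ is a quasi-isomorphism. Likewise, $\bar{B}'\to\bar{E}'=\CC^{\bt}(\g)^{\vee}$ is a quasi-isomorphism. The square formed by these four complexes commutes up to $\Lambda$-linear homotopy, and the result follows by dualising.
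\end{proof}

\section{The comparison theorem}\label{comparison}

Let $X$ be a pointed connected space with fundamental group $\Gamma$ and universal cover $\tilde{X}$. Let $L_{\bt}$ be Kan's loop group of the reduced singular complex of $X$, so each $L_q$ is a free group. The relative Malcev homotopy type of \cite{Pri1} is the simplicial pro-algebraic group $\cG_{\bt}$ with $\cG_q=(L_q)^{\rho,\mal}$. It has $\pi_0\cG=G$, and we write $\varpi_n(X):=\pi_{n-1}\cG$, omitting $\rho$ from the notation. For $q\ge1$, set
$$
\fp_q:=\pi_{q+1}(X)\ten_{\Z}k,\qquad\g_q:=\varpi_{q+1}(X),
$$
and let $f\co\fp\to\g$ be the canonical map. The bracket on $\fp$ is the Samelson product, which is the Whitehead product up to sign.

\subsection{An acyclic spectral sequence}

\begin{lemma}\label{pontryagin}
The graded space $\g$ is a pro-admissible $\Gamma$-Lie algebra, $f$ is a morphism of $\Gamma$-Lie algebras, and the map $\pi_*(k[L])\to\pi_*(O(\cG)^{\vee})$ is the homomorphism $A\to P$.
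\end{lemma}
\begin{proof}
By the Milnor--Moore theorem (\cite{MM}), a connected cocommutative graded Hopf algebra in characteristic $0$ is the enveloping algebra of its primitives. For the Pontryagin algebra of $\Omega\tilde{X}$, the Hurewicz map identifies these primitives with $\fp$. Hence $\pi_*(k[L])=A$.

The kernel $\cK$ of $\cG\to G$ is a connected simplicial pro-unipotent group. As in \cite{Pri1} Lemma 1.26, the logarithm identifies $O(\cK)$ with the symmetric algebra on the dual of the Lie algebra of $\cK$. Thus $\H^*(O(\cK))$ is a connected commutative Hopf algebra with indecomposables $\g^{\vee}$, on which $G$ acts by conjugation. It is a directed union of finitely generated $G$-invariant Hopf subalgebras. Applying Milnor--Moore to their duals shows that $\g$ is pro-admissible, with $\pi_*(O(\cK)^{\vee})=\hat{U}\g$.

A section of the scheme map $\cG_0\to G$ gives an isomorphism $\cK\times G\cong\cG$ of simplicial schemes, so $\pi_*(O(\cG)^{\vee})=P$. Finally, $k[L]\to O(\cG)^{\vee}$ respects the Hopf algebra structures and the Hurewicz maps, so it induces $f$ on primitives.
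\end{proof}

In particular, $f$ extends to a morphism $\hp\to\g$, and this defines the maps \eqref{star}.

\begin{definition}\label{ddef}
Let $D$ be the double complex of left $\Lambda$-modules
$$
D_{p,q}:=\Lambda\ten k[(L_q)^p],
$$
where $D_{\bt,q}$ is the bar complex of the group $L_q$ with coefficients in $\Lambda$.
\end{definition}

The homology of $\Tot D$ is $\H_*(X,\Lambda)=\H_*(\tilde{X},k)$. By the K\"unneth formula, the homology of $D$ in the $q$ direction is $\Lambda\ten(A^{\ten p})_q$. This is $\bar{B}$, for $B$ the bar resolution of $k$ over $A$. By Lemma \ref{resolutions}, the associated spectral sequence therefore has $E^2_{p,q}=\H_p(\fp)_q$.

\begin{proposition}\label{spectral}
There is a first quadrant spectral sequence
$$
E_2^{p,q}=K^{p,q}(f)\implies0,\qquad d_s\co E_s^{p,q}\to E_s^{p+s,q-s+1}.
$$
It is natural for pointed maps inducing the identity on $\Gamma$.
\end{proposition}
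\begin{proof}
Let $\cD^{p,q}:=O(G)\ten O(\cG_q)^{\ten p}$, so that $\cD^{\bt,q}$ is the Hochschild complex computing $\H^*(\cG_q,O(G))$. Evaluating on $L_q$ gives a map $\cD\to D^{\circ}$ of double complexes. For fixed $q$, it induces the direct limit of the maps
$$
\H^p(\cG_q,V)\to\H^p(L_q,V),
$$
over finite-dimensional subrepresentations $V\subset O(G)$.

These maps are isomorphisms for $p\le1$, by the universal property of $\cG_q$. Since $L_q$ is free, the same property splits every extension of $\cG_q$ by a finite-dimensional representation. Thus $\H^2(\cG_q,-)=0$, and by dimension shifting both sides vanish for all $p\ge2$. The cone of $\cD\to D^{\circ}$, formed in the $p$ direction, therefore has acyclic total complex.

Now take cohomology in the $q$ direction first. The complex $D_{p,\bt}$ is the tensor product of $\Lambda$ with a complex of vector spaces, so $(-)^{\circ}$ commutes with taking its homology. By Lemma \ref{pontryagin} and the K\"unneth formula, the $E_1$ term is the cone of $(\bar{B}')^{\vee}\to\bar{B}^{\circ}$, where $B$ and $B'$ are the bar resolutions of $k$ over $A$ and $P$. Lemma \ref{resolutions} identifies the $E_2$ term.
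\end{proof}

\subsection{Classical homotopy groups}

\begin{theorem}\label{main}
If $(\Gamma,\fp)$ is good, then the canonical map
$$
\hp_{n-1}\to\varpi_n(X)
$$
is an isomorphism for all $n>1$. More precisely, if $K^{p,q}(\fp)=0$ whenever $q<N$ and $p+q\le N+2$, then it is an isomorphism for $1<n\le N+1$.
\end{theorem}
\begin{proof}
We show by induction on $m\le N$ that $\hp_m\cong\g_m$. Assume this in degrees $<m$, so that $K^{p,q}(f)=K^{p,q}(\fp)$ for $q<m$.

Consider the terms $E_2^{0,m}$ and $E_2^{1,m}$ of Proposition \ref{spectral}. A differential into either of them starts in a column $p<0$, so is zero. A differential out of either of them lands in a position $(p,q)$ with $q<m$ and $p+q\le m+2$, where $E_2^{p,q}=0$ by hypothesis. Both terms therefore survive to $E_{\infty}=0$. Hence $K^{0,m}(f)=K^{1,m}(f)=0$, and Lemma \ref{stallings} completes the inductive step.
\end{proof}

We now show that the hypothesis is optimal. By \cite{Qui} Theorem I, using functorial replacements, there is a functor $Z$ from positively graded Lie algebras over $\Q$ to pointed simply connected spaces, with natural isomorphisms $\pi_{*+1}Z(\fl)\cong\fl$ of Lie algebras.

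\begin{theorem}\label{optimal}
Let $\fl$ be a $\Gamma$-Lie algebra over $\Q$, and consider the spaces $X$ with fundamental group $\Gamma$ and $\pi_{*+1}(\tilde{X})\ten\Q\cong\fl$ as $\Gamma$-Lie algebras. The following are equivalent:
\begin{enumerate}
\item the pair $(\Gamma,\fl\ten k)$ is good;
\item the map \eqref{star} is an isomorphism for all such $X$ and all $n>1$;
\item the map $\pi_n(X)\ten_{\Z}k\to\varpi_n(X)$ has dense image for all such $X$ and all $n>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main}, we need only show that (3) implies (1). Take $X=E\Gamma\times_{\Gamma}Z(\fl)$. The automorphism of $\fl$ which multiplies $\fl_q$ by $2^q$ commutes with $\Gamma$, so induces a pointed self-map $\mu$ of $X$ which is the identity on $\Gamma$.

Then $\mu$ acts as $2^q$ on $\fp_q$, and by density on $\g_q$. It therefore acts as $2^q$ on $A_q$, on $P_q$, and on the term $E_1^{p,q}$ in the proof of Proposition \ref{spectral}. The differentials $d_s$ for $s\ge2$ commute with $\mu$ and change $q$, so they vanish. Thus $K^{p,q}(f)=0$ for all $p,q$. Lemma \ref{stallings} now gives $\hp\cong\g$ by induction on the degree, so $K^{p,q}(\fp)=0$ for all $p,q$.
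\end{proof}

The first part of the next result contains \cite{Pri1} Theorems 1.58 and 3.21. It needs no hypothesis on $\pi_{N+1}(X)$.

\begin{corollary}\label{finiterank}
\begin{enumerate}
\item Assume that $\pi_n(X)\ten_{\Z}k$ is admissible for $1<n\le N$, and that $\oR^jk^{\circ}=0$ for $0<j\le N+2$ (for instance, that $\Gamma$ is good). Then $\varpi_n(X)\cong\pi_n(X)\ten_{\Z}k$ for $1<n\le N$, and $\varpi_{N+1}(X)\cong(\pi_{N+1}(X)\ten_{\Z}k)^{\wedge}$.
\item Assume that the higher homotopy groups of $X$ are countable. Then $\pi_n(X)\ten_{\Z}k\to\varpi_n(X)$ is an isomorphism for all $n>1$ if and only if $\Gamma$ is good and all the modules $\pi_n(X)\ten_{\Z}k$ are admissible.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part follows from Theorem \ref{main} and Lemma \ref{stable}, with $m=N$ and $c=N+3$. It also gives one implication in the second part.

Conversely, assume that $\fp\cong\g$. A pro-finite-dimensional space has the form $k^I$, so its dimension is finite or uncountable. Hence each $\fp_q$ is admissible, and $\hp=\g$. If $\Gamma$ is not good, let $c>0$ be minimal with $\oR^ck^{\circ}\ne0$. By Lemma \ref{stable}, $K^{p,q}(f)=0$ for all $p<c$. The term $K^{c,0}(f)=\oR^ck^{\circ}$ then survives in Proposition \ref{spectral}, which is a contradiction.
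\end{proof}

\subsection{Free homotopy Lie algebras}

\begin{proposition}\label{wedge}
Assume that $\tilde{X}$ has the rational homotopy type of a wedge of spheres, and that $\H_n(\tilde{X},k)$ is a good module for all $n\ge0$. Then $(\Gamma,\fp)$ is good, so \eqref{star} is an isomorphism for all $n>1$.
\end{proposition}
\begin{proof}
The case $n=0$ says that $\Gamma$ is good. The Lie algebra $\fp$ is free, so for $q>0$ the only homology of $\CC_{\bt}(\fp)_q$ is $\H_1(\fp)_q\cong\H_{q+1}(\tilde{X},k)$. Hence $\oR^p\CC_{\bt}(\fp)_q^{\circ}=0$ for $p\ne1$. By Lemma \ref{stallings}, $\kappa$ is an isomorphism on $\H^1$, and $\H^2(\hp)=0$. Hopf's formula then shows that $\hp$ is free as a pro-finite-dimensional graded Lie algebra, so $\H^p(\hp)=0$ for all $p\ge2$.
\end{proof}

\begin{examples}\label{examples}
In both of the following cases, $\tilde{X}$ is a wedge of $r$-spheres. We check that $M:=\H_r(\tilde{X},k)$ is good, so that Proposition \ref{wedge} applies.
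\begin{enumerate}
\item Let $X$ be a CW complex of dimension $r\ge2$, with $\Gamma$ good and $\pi_n(X)=0$ for $1<n<r$. This includes every $2$-complex with good fundamental group. The cellular chains of $\tilde{X}$ give an exact sequence $0\to M\to C_r\to\cdots\to C_0\to k\to0$, so $\oR^pM^{\circ}\cong\oR^{p+r+1}k^{\circ}=0$ for $p>0$. (For pro-unipotent completions of $2$-complexes, compare \cite{Mik} Appendix A.)

If $\Gamma\to G(k)$ is injective, then so are the maps $\pi_n(X)\ten_{\Z}k\to\varpi_n(X)$. Indeed, $\Lambda$ then embeds in $\hat{\Lambda}$, so each finite-dimensional subspace of $M\subset C_r$ embeds in an admissible quotient $W$ of $M$. The truncations of the free Lie algebra on $W$ are admissible quotients of $\fp$.

\item Let $Y$ be an aspherical complex projective manifold of dimension $d$ with good fundamental group. An abelian variety will do, by \cite{Pri1} Examples 3.20. Let $X$ be obtained from $Y$ by repeatedly taking smooth ample divisors, with $X$ of dimension $r$, where $2\le r<d$. By the Lefschetz theorem, $(Y,X)$ is $r$-connected. For $j>r$ and any local system $E$, Poincar\'e duality on $X$ and $Y$ thus gives
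$$
\H_j(X,E)\cong\H_{j+2d-2r}(Y,E),\qquad\H^j(X,E)\cong\H^{j+2d-2r}(Y,E).
$$
Taking $E=\Z\Gamma$ shows that $\tilde{X}$ is a wedge of $r$-spheres. Taking $E=O(G)$ shows that $\H^j(X,O(G))=0$ for $j>r$. The chain complex of $\tilde{X}$ has homology $k$ and $M$, with $k$ good, so $\oR^pM^{\circ}\cong\H^{p+r}(X,O(G))=0$ for $p>0$.
\end{enumerate}
\end{examples}

\section{Complexes of finite type}\label{finite}

Throughout this section we work in the absolute case. We say that $X$ is of \emph{finite type} if it is a CW complex with finitely many cells in each dimension.

\subsection{Finiteness of Lie algebra homology}

\begin{lemma}\label{index}
The objects $M^{\circ}$, $\hp$ and $K^{p,q}(\fp)$ are unchanged on replacing $\Gamma$ by a subgroup $\Gamma'$ of finite index.
\end{lemma}
\begin{proof}
The $\Gamma$-translates of a functional span a finite-dimensional space if and only if its $\Gamma'$-translates do. This deals with $M^{\circ}$, and then with $\hp$, by Lemma \ref{dual} and induction on the degree. Free $k\Gamma$-modules are free over $k\Gamma'$, so the map $\kappa$ is also unchanged.
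\end{proof}

Recall that $\Lambda$ is coherent if its finitely presented modules are closed under kernels; they are always closed under cokernels and extensions. This holds for $\Gamma$ free, since submodules of free modules are then free (\cite{Lew}). It also holds for $\Gamma$ virtually polycyclic, since $\Lambda$ is then Noetherian (\cite{Hall}).

\begin{lemma}\label{finiteness}
Assume that $X$ is of finite type, $\Lambda$ is coherent and $n\ge1$. If $\H_p(\fp)_q$ is finitely presented for all $p$ and all $q<n$, then $\H_1(\fp)_n$ is finitely presented and $\H_2(\fp)_n$ is finitely generated.
\end{lemma}
\begin{proof}
Let $D'\subset D$ be the good truncation to degrees $\ge n$ in the $q$ direction, for $D$ as in Definition \ref{ddef}. The spectral sequence of $D/D'$ has $E^2$ term $\H_p(\fp)_q$ for $q<n$, and $0$ otherwise. Thus $\Tot(D/D')$ has finitely presented homology. So does $\Tot D$, as $X$ is of finite type, and hence so does $\Tot D'$.

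The spectral sequence of $D'$ has $E^2_{p,q}=\H_p(\fp)_q$ for $q\ge n$, and vanishes for $q<n$ or $p=0$. Therefore $\H_{n+1}(\Tot D')\cong\H_1(\fp)_n$, and $\H_{n+2}(\Tot D')$ surjects onto $\H_2(\fp)_n$.
\end{proof}

\subsection{Virtually free groups}

Until Theorem \ref{vfree}, assume that $\Gamma$ is free on $t_1,\ldots,t_d$, and let $\fp$ be any $\Gamma$-Lie algebra.

\begin{definition}
Let $\fw\subset\fp$ be a finitely generated graded subalgebra, not necessarily $\Gamma$-invariant, and set $\fs_i:=\fw\cap t_i^{-1}\fw$. Define $\fh=\fh(\fw)$ to be the universal $\Gamma$-Lie algebra equipped with a Lie algebra map $\iota\co\fw\to\fh$ such that
$$
t_i\,\iota(s)=\iota(t_is)\qquad\text{for all }s\in\fs_i.
$$
\end{definition}

There is a morphism $\fh\to\fp$ whose composition with $\iota$ is the inclusion. Note that $\fw$ and the $\fs_i$ are finite-dimensional in each degree. A module over $U\fh\rtimes\Gamma$ is the same as a graded $\fw$-module with graded linear automorphisms $\tau_i$ such that $\tau_i\circ s=(t_is)\circ\tau_i$ for $s\in\fs_i$.

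The next three results adapt ideas from the theory of groups acting on trees. These are, respectively, the splitting theorem of Bieri and Strebel (\cite{BS}), B.~H.~Neumann's permutational products (\cite{Neu}), and Chiswell's exact sequence (\cite{Chi}). Sequences of this kind for graphs of Lie algebras appear in \cite{KM}.

\begin{lemma}\label{approx}
Assume that $\H_1(\fp)_q$ is finitely presented and $\H_2(\fp)_q$ is finitely generated for all $q\le n$. Then every finite subset of $\fp_{\le n}$ lies in a subalgebra $\fw$ for which $\fh(\fw)\to\fp$ is an isomorphism in degrees $\le n$.
\end{lemma}
\begin{proof}
Choose a finite set $Y$ of homogeneous elements of $\fp_{\le n}$, whose span contains the given subset and whose image generates $\H_1(\fp)_{\le n}$. Let $\mathbb{L}$ be the free graded Lie algebra on the free module $\Lambda Y$, and $\fr$ the kernel of $\mathbb{L}\to\fp$. In degrees $\le n$ this map is surjective, and Hopf's formula gives an exact sequence
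$$
0\to\H_2(\fp)\to\fr/[\mathbb{L},\fr]\to\Lambda Y\to\H_1(\fp)\to0.
$$
Thus $\fr/[\mathbb{L},\fr]$ is finitely generated in these degrees. By induction on the degree, $\fr_{\le n}$ lies in the ideal generated by the translates of finitely many relators.

Choose $\ell$ such that these relators only involve elements $gy$ with $y\in Y$ and $g$ of word length $\le\ell$. Let $\fw\subset\fp$ be generated by all such elements $gy$. If $w$ and $t_iw$ both lie in $\fw$, then $w\in\fs_i$. Induction on word length thus shows that $\iota(gy)=g\,\iota(y)$ whenever $g$ has length $\le\ell$.

The equivariant map $\mathbb{L}\to\fh$ given by $y\mapsto\iota(y)$ is therefore surjective, and kills the relators. In degrees $\le n$, it induces a surjection $\fp\to\fh$ whose composition with $\fh\to\fp$ is the identity.
\end{proof}

\begin{lemma}\label{embed}
The map $\fw\to\hat{\fh}$ is injective.
\end{lemma}
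\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, there are isomorphisms
$$
U\fs_i\ten Y_i\cong U\fw\cong U(t_i\fs_i)\ten Y_i'
$$
of graded left modules, over $U\fs_i$ and $U(t_i\fs_i)$ respectively. Since $\fs_i\cong t_i\fs_i$, comparing Hilbert series gives isomorphisms $Y_i\cong Y_i'$ of graded vector spaces. Tensoring these with $t_i\co U\fs_i\to U(t_i\fs_i)$ gives automorphisms $\tau_i$ of the space $U\fw$, satisfying $\tau_i\circ s=(t_is)\circ\tau_i$.

Thus $U\fw$ is a module over $U\fh\rtimes\Gamma$, and so is the finite-dimensional space $E=U\fw/(U\fw)_{>m}$, for any $m$. The image of $\fh$ in $\mathrm{End}(E)$ is an admissible quotient of $\fh$. Evaluating at $1\in E$ shows that $\fw_{\le m}$ embeds in it.
\end{proof}

\begin{proposition}\label{treegood}
The pair $(\Gamma,\fh)$ is good, and the modules $\H_p(\fh)_q$ are all finitely presented.
\end{proposition}
\begin{proof}
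Let $A\to P$ be the map of algebras associated to $\fh\to\hat{\fh}$. It has dense image. Every finite-dimensional graded $A$-module is a $P$-module, since $\fh$ acts on it through an admissible quotient.

Let $S$ denote either $A$ or $P$. Set $W:=\bigoplus_iS/S\fs_i$, with generators $e_i$. We claim that the sequence
\begin{equation}\label{tree}
0\to W\xrightarrow{\ \partial\ }S/S\fw\to k\to0,\qquad\partial e_i=1-t_i^{-1},
\end{equation}
is exact. For $s\in\fs_i$, we have $s(1-t_i^{-1})=s-t_i^{-1}\cdot(t_is)\in S\fw$, so $\partial$ is well defined. Its cokernel is generated by an element killed by $\fw$ and fixed by the $t_i$. Since $\fw$ and the $t_i^{\pm1}$ generate $A$, the cokernel is $k$.

To see that $\partial$ is injective, extend the action of $A$ on $W$ to $W\oplus kv$, with $v$ in degree $0$, by setting
$$
\fw v=0,\qquad t_i^{-1}v=v-e_i.
$$
The relation $s\cdot t_i^{-1}=t_i^{-1}\cdot(t_is)$ is respected, since both sides kill $v$. When $S=P$, the module $W\oplus kv$ is an inverse limit of finite-dimensional graded $A$-modules, so is a $P$-module. In either case, $1\mapsto v$ defines an $S$-linear map $S/S\fw\to W\oplus kv$ sending $\partial e_i$ to $e_i$. This proves the claim.

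By Lemma \ref{embed} and Poincar\'e--Birkhoff--Witt, $S$ is free as a right module over $U\fw$ and over each $U\fs_i$. The Koszul complexes $S\ten\CC_{\bt}(\fw)$ and $S\ten\CC_{\bt}(\fs_i)$ are therefore free resolutions of $S/S\fw$ and $S/S\fs_i$. For $S=A$, lift $\partial$ to a map of these resolutions, and let $B$ be its cone. By \eqref{tree}, $B$ is a free resolution of $k$ over $A$, with finitely many generators in each internal degree. By \eqref{tree} for $S=P$, the complex $B':=P\ten_AB$ is a free resolution of $k$ over $P$.

In each internal degree, $\bar{B}$ is a bounded complex of finitely generated free $\Lambda$-modules, and $\bar{B}'=\hat{\Lambda}\ten_{\Lambda}\bar{B}$. Hence $(\bar{B}')^{\vee}\to\bar{B}^{\circ}$ is an isomorphism. Lemma \ref{resolutions} now shows that $(\Gamma,\fh)$ is good. It also shows that $\bar{B}$ computes $\H_*(\fh)$, which is thus finitely presented in each degree, $\Lambda$ being coherent.
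\end{proof}

\begin{theorem}\label{vfree}
Let $X$ be a connected complex of finite type with virtually free fundamental group $\Gamma$. Then $(\Gamma,\fp)$ is good. For all $n>1$, the map $\hp_{n-1}\to\varpi_n(X)$ is an isomorphism, and
$$
\pi_n(X)\ten_{\Z}k\to\varpi_n(X)
$$
is injective with dense image.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, it suffices to show that $(\Gamma,\fp)$ is good and that $\fp\to\hp$ is injective. By Lemma \ref{index}, we may pass to a finite cover, so assume that $\Gamma$ is free of finite rank.

We show by induction on $q$ that $\H_p(\fp)_q$ is finitely presented for all $p$. This is clear for $q=0$. If it holds for $q<n$, then Lemma \ref{finiteness} shows that the hypotheses of Lemma \ref{approx} are satisfied. Hence $\fp$ agrees with some $\fh(\fw)$ in degrees $\le n$, and Proposition \ref{treegood} gives the inductive step.

That proposition also shows that $(\Gamma,\fp)$ is good in degrees $\le n$, for every $n$. Finally, we may choose $\fw$ to contain any given element of $\fp_n$. If this element is non-zero, then its image in $\hat{\fh}_n=\hp_n$ is non-zero, by Lemma \ref{embed}.
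\end{proof}

\subsection{Virtually polycyclic groups}

We use the following theorem of Donkin (\cite{Don}). If $\Gamma$ is virtually polycyclic and $k$ has characteristic $0$, then the injective hull of a finite-dimensional $k\Gamma$-module is locally finite. Equivalently, every finitely generated essential extension of a finite-dimensional module is finite-dimensional. For abelian $\Gamma$, this is a consequence of the Artin--Rees lemma.

\begin{lemma}\label{donkin}
If $\Gamma$ is virtually polycyclic, then every finitely generated $\Lambda$-module $M$ is good.
\end{lemma}
\begin{proof}
The module $O(G)$ is the largest locally finite submodule of the injective module $\Hom_k(\Lambda,k)$. Let $E$ be an injective hull of $O(G)$ inside this module, and take $e\in E$. As $\Lambda$ is Noetherian, $\Lambda e\cap O(G)$ is finitely generated, hence finite-dimensional. It is essential in $\Lambda e$, so $\Lambda e$ is finite-dimensional by Donkin's theorem. Thus $O(G)=E$ is injective. Since $M$ has a resolution by finitely generated free modules, $\oR^pM^{\circ}=\Ext^p_{\Lambda}(M,O(G))=0$ for $p>0$.
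\end{proof}

\begin{theorem}\label{polycyclic}
Let $X$ be a connected complex of finite type with virtually polycyclic fundamental group $\Gamma$. Take $r\ge2$ such that $\pi_n(X)$ has finite rank for $1<n<r$.
\begin{enumerate}
\item The map $\hp_{n-1}\to\varpi_n(X)$ is an isomorphism for $1<n\le2r-1$.
\item For $1<n\le2r-2$, the $\Lambda$-module $\pi_n(X)\ten_{\Z}k$ is finitely generated, and
$$
\varpi_n(X)\cong\hat{\Lambda}\ten_{\Z\Gamma}\pi_n(X).
$$
If $\Gamma$ is virtually abelian, then $\pi_n(X)\ten_{\Z}k\to\varpi_n(X)$ is injective in this range.
\item If $\dim X\le3$, then $\hp_{n-1}\to\varpi_n(X)$ is an isomorphism for all $n>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show by induction that $\fp_m$ is finitely generated for $m<2r-2$. Assume this in lower degrees. A tensor product of pieces of $\fp$ of total degree $\le m$ has at most one infinite-dimensional factor. Hence $\CC_p(\fp)_q$ is finitely generated for $q<m$, and so is $\CC_2(\fp)_m$. By Lemma \ref{finiteness}, $\H_1(\fp)_m$ is finitely generated. The exact sequence $\CC_2(\fp)_m\to\fp_m\to\H_1(\fp)_m\to0$ completes the induction.

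By Lemmas \ref{donkin} and \ref{stable}, $(\Gamma,\fp)$ is good in degrees $q<2r-2$, and in these degrees $\hp_q=(\fp_q)^{\wedge}=\hat{\Lambda}\ten_{\Lambda}\fp_q$. Theorem \ref{main}, with $N=2r-2$, now gives (1) and the formula in (2).

For injectivity, Lemma \ref{index} allows us to assume that $\Gamma$ is abelian. By Krull's intersection theorem, a finitely generated $\Lambda$-module $M$ then embeds in the product of the modules $M/\mathfrak{m}^jM$, for $\mathfrak{m}$ maximal and $j\ge1$. These are finite-dimensional by the Nullstellensatz.

Finally, a simply connected complex of dimension $\le3$ is rationally a wedge of spheres. Thus (3) follows from Proposition \ref{wedge} and Lemma \ref{donkin}.
\end{proof}

\section{Counterexamples}\label{counterexamples}

We now allow $\rho$ to be arbitrary again. The construction below uses the relation $t=1-s$ to make $1-s$ act invertibly, much as in Baumslag's finitely presented metabelian group (\cite{Bau}).

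\begin{theorem}\label{counter}
Take $r\ge2$, and let $Y$ be a finite connected complex of dimension $\le r$, with $\pi_n(Y)=0$ for $1<n<r$. Assume that $\Gamma=\pi_1(Y)$ contains $\Z^2$. Then there is a finite complex $X$ of dimension $2r$, with fundamental group $\Gamma$ and $\pi_n(X)=0$ for $1<n<r$, such that for all $k$ and $\rho$:
\begin{enumerate}
\item the map $\pi_{2r-1}(X)\ten_{\Z}k\to\varpi_{2r-1}(X)$ is not injective;
\item the map $\pi_{2r}(X)\ten_{\Z}k\to\varpi_{2r}(X)$ does not have dense image, so \eqref{star} is not surjective for $n=2r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T=\langle s,t\rangle\cong\Z^2$ be a subgroup of $\Gamma$. Let $x,y$ be the classes of the two spheres in $Y\vee S^r\vee S^r$, and attach two $(r+1)$-cells along
$$
(s+t-1)x\qquad\text{and}\qquad(s-1)y.
$$
In $\pi_{2r-1}$ of the resulting complex, define $a_j:=[t^{-j}x,y]$ for $j\ge0$. Since $sy=y$ and $(1-s)x=tx$, we have $(1-s)a_{j+1}=a_j$. Attach a $2r$-cell along $a_0$ to obtain $X_0$, and then a $2r$-cell along $a_1$ to obtain $X=X_1$.

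Consider the $\Q T$-modules
$$
M:=\Q T/(s+t-1),\qquad M':=\Q T/(s-1),
$$
whose generators we also call $x$ and $y$.

\emph{Step 1: every $a_j$ maps to zero in $\varpi_{2r-1}(X_0)$ and in $\varpi_{2r-1}(X_1)$.} Take any admissible quotient of the homotopy Lie algebra. Let $V$ and $V'$ be the $kT$-submodules generated by the images of $x$ and $y$; they are quotients of $M\ten k$ and $M'\ten k$. On $V\ten V'$, the element $1-s$ acts as $t\ten1$, so is surjective. It is therefore surjective, and hence bijective, on the finite-dimensional quotient $[V,V']$. As $(1-s)^ja_j=a_0=0$, the image of $a_j$ is zero. Thus $a_j$ vanishes in $\hp$, and so in $\g$.

\emph{Step 2: the class $a_2$ is non-zero in $\pi_{2r-1}(X_1)\ten\Q$, and the annihilator of $a_1\in\pi_{2r-1}(X_0)$ lies in the augmentation ideal of $\Z\Gamma$.} We can write
$$
M\ten M'=\Q[\sigma^{\pm1},(1-\sigma)^{-1},u^{\pm1}],
$$
with $x\ten y=1$, where $s$ acts diagonally as $\sigma$, and $t$ as $(1-\sigma)u$. This identifies the $\Q T$-module $M\ten M'$ with the localisation $\Q T[(1-s)^{-1}]$, and $t^{-j}x\ten y$ with $(1-s)^{-j}$.

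For $i=0,1$, let $\fn_i$ be the graded Lie algebra consisting of $M\oplus M'$ in degree $r-1$, and
$$
\Q T[(1-s)^{-1}]\big/(1-s)^{-i}\Q T
$$
in degree $2r-2$. The bracket is given by $[m,m']=m\ten m'$ for $m\in M$ and $m'\in M'$, with $[M,M]=[M',M']=0$ and all triple brackets zero. Let $\fl_i:=\Q\Gamma\ten_{\Q T}\fn_i$ be the induced $\Gamma$-Lie algebra, which is a direct sum of commuting copies of $\fn_i$.

Define a map $\tilde{X}_i\to Z(\fl_i)$ as follows. Send $\tilde{Y}$ to the base point, and send the two $r$-spheres indexed by $g\in\Gamma$ to representatives of $g\ten x$ and $g\ten y$. The remaining cells are attached along classes which map to zero in $\fl_i$, so the map extends over them. On homotopy groups it preserves brackets, so it sends $\lambda a_j$ to $\lambda\ten(1-s)^{-j}$, for all $\lambda\in\Z\Gamma$.

Now $1\ten(1-s)^{-2}$ is non-zero in $\fl_1$. In $\fl_0$, the annihilator of $1\ten(1-s)^{-1}$ is the left ideal $\Q\Gamma(1-s)$. This proves Step 2, and with Step 1 it gives (1).

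\emph{Step 3: failure of density.} Collapsing $X_0$ gives a map $X_1\to S^{2r}$. This induces a continuous linear functional
$$
c\co\varpi_{2r}(X_1)\to\varpi_{2r}(S^{2r})=k.
$$
On $\pi_{2r}(X_1)$, the functional $c$ is the composition of $\pi_{2r}(X_1)\to\pi_{2r}(X_1,X_0)=\Z\Gamma$ with the augmentation. The image of the first map is the annihilator of $a_1$. By Step 2, $c$ therefore vanishes on $\pi_{2r}(X_1)$.

It remains to show that $c\ne0$. For a space $W$, let $W^{\natural}$ be the classifying space of the simplicial group $\cG(k)$ associated to $W$. The natural map $W\to W^{\natural}$ induces the maps $\pi_n(W)\to\varpi_n(W)$. Since the composition $X_0\to S^{2r}$ is constant, there are maps of pairs
$$
(X_1,X_0)\to(X_1^{\natural},X_0^{\natural})\to((S^{2r})^{\natural},*).
$$
The last cell of $X_1$ gives a class in $\pi_{2r}(X_1^{\natural},X_0^{\natural})$, whose image in $\varpi_{2r}(S^{2r})$ is $1$. Its boundary is the image of $a_1$ in $\varpi_{2r-1}(X_0)$, which is zero by Step 1. The class thus lifts to an element $b\in\varpi_{2r}(X_1)$, and $c(b)=1$.
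\end{proof}

\begin{remark}
For $r=2$, we may take $Y$ to be a presentation complex of any finitely presented group containing $\Z^2$. A virtually polycyclic group has a classifying space of finite type, so for such groups we may take any $r$, with $Y$ the $r$-skeleton. If a virtually polycyclic group is not virtually cyclic, then it contains $\Z^2$. For all these groups, the bound $2r-1$ in Theorem \ref{polycyclic}(1) and the dimension bound in (3) are therefore sharp, as is the range of injectivity in (2) when the group is virtually abelian.
\end{remark}

\begin{corollary}\label{dichotomy}
Let $\Gamma$ be a virtually polycyclic group or a finitely generated right-angled Artin group. In the absolute case, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is virtually free;
\item $\hp_{n-1}\to\varpi_n(X)$ is an isomorphism for all $n>1$ and all finite connected complexes $X$ with fundamental group $\Gamma$;
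\item $\pi_n(X)\ten_{\Z}k\to\varpi_n(X)$ is injective for all such $n$ and $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
Such a group is finitely presented, and is either virtually free or contains $\Z^2$. Apply Theorems \ref{vfree} and \ref{counter}.
\end{proof}

\begin{remark}
The fundamental group of a closed orientable surface of genus at least $2$ is good, is not virtually free, and does not contain $\Z^2$. Examples \ref{examples} cover $2$-complexes with this fundamental group, but we do not know whether Theorem \ref{vfree} extends to all finite complexes with it.
\end{remark}

\begin{thebibliography}{KPT2}
\addcontentsline{toc}{section}{Bibliography}

\bibitem[AM]{AM} M.~Artin and B.~Mazur. \emph{Etale homotopy}. Lecture Notes in Mathematics 100, Springer, 1969.

\bibitem[Bau]{Bau} G.~Baumslag. A finitely presented metabelian group with a free abelian derived group of infinite rank. \emph{Proc. Amer. Math. Soc.} 35 (1972), 61--62.

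\bibitem[BS]{BS} R.~Bieri and R.~Strebel. Almost finitely presented soluble groups. \emph{Comment. Math. Helv.} 53 (1978), 258--278.

\bibitem[Chi]{Chi} I.~M.~Chiswell. Exact sequences associated with a graph of groups. \emph{J. Pure Appl. Algebra} 8 (1976), 63--74.

\bibitem[Don]{Don} S.~Donkin. Locally finite representations of polycyclic-by-finite groups. \emph{Proc. London Math. Soc.} (3) 44 (1982), 333--348.

\bibitem[Hal]{Hall} P.~Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc.} (3) 4 (1954), 419--436.

\bibitem[KM]{KM} D.~H.~Kochloukova and C.~Mart\'{\i}nez-P\'erez. Bass--Serre theory for Lie algebras: a homological approach. \emph{J. Algebra} 585 (2021), 143--175.

\bibitem[KPT1]{KPT1} L.~Katzarkov, T.~Pantev and B.~To\"en. Schematic homotopy types and non-abelian Hodge theory. \emph{Compos. Math.} 144 (2008), 582--632.

\bibitem[KPT2]{KPT2} L.~Katzarkov, T.~Pantev and B.~To\"en. Algebraic and topological aspects of the schematization functor. \emph{Compos. Math.} 145 (2009), 633--686.

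\bibitem[Lew]{Lew} J.~Lewin. Free modules over free algebras and free group algebras: the Schreier technique. \emph{Trans. Amer. Math. Soc.} 145 (1969), 455--465.

\bibitem[Mik]{Mik} A.~Mikhovich. Adelic asphericity and one-relator pro-$p$ groups. arXiv:2610.26288, 2026.

\bibitem[MM]{MM} J.~W.~Milnor and J.~C.~Moore. On the structure of Hopf algebras. \emph{Ann. of Math.} (2) 81 (1965), 211--264.

\bibitem[Neu]{Neu} B.~H.~Neumann. Permutational products of groups. \emph{J. Austral. Math. Soc.} 1 (1960), 299--310.

\bibitem[Pri1]{Pri1} J.~P.~Pridham. Pro-algebraic homotopy types. \emph{Proc. London Math. Soc.} (3) 97 (2008), 273--338. arXiv:math/0606107.

\bibitem[Pri2]{Pri2} J.~P.~Pridham. Galois actions on homotopy groups of algebraic varieties. \emph{Geom. Topol.} 15 (2011), 501--607.

\bibitem[Qui]{Qui} D.~Quillen. Rational homotopy theory. \emph{Ann. of Math.} (2) 90 (1969), 205--295.

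\bibitem[Ser]{Serre} J.-P.~Serre. \emph{Cohomologie galoisienne}. Lecture Notes in Mathematics 5, Springer, 1964.

\bibitem[Sim]{Sim} C.~Simpson. Algebraic aspects of higher nonabelian Hodge theory. arXiv:math/9902067, 1999.

\bibitem[Sta]{Sta} J.~Stallings. Homology and central series of groups. \emph{J. Algebra} 2 (1965), 170--181.

\bibitem[To\"e]{Toen} B.~To\"en. Champs affines. \emph{Selecta Math.} 12 (2006), 39--135.

\end{thebibliography}
\end{document}
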